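# The number of Venn diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner, Kleist, Mütze, Rieck and Verciani asked for the asymptotic number of Venn diagrams with $n$ curves, and for the properties of a typical diagram. We prove that the number of these diagrams, simple or not, is $\big((1+o(1))\,n/e^2\big)^{2^n}$. We also show that almost all of them are irreducible, cannot be drawn with convex curves, and have about $2^n/n$ crossings that each lie on nearly all of the curves. The lower bound comes from a random process that packs the hypercube with antipodal paths, together with a construction that completes such packings to Venn diagrams.

## 1. Introduction

The familiar picture of three overlapping circles has analogues for any number of sets. An *$n$-Venn diagram* is a family of $n$ simple closed curves in the plane, with finitely many intersection points, such that each of the $2^n$ ways to choose one side of every curve determines a nonempty connected *region*. A point on two or more curves is called a *crossing*. As usual [BR98, BGMV25, BKM+26], any number of curves may meet in a crossing, and they need not all cross each other there. The diagram is *simple* if each crossing lies on only two curves.

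The *graph* of a diagram has the crossings as vertices and the arcs between them as edges. A region bounded by two edges is a *digon*. A diagram is *reducible* if deleting some curve leaves a Venn diagram. The *weight* of a region is the number of curves that enclose it. A diagram is *monotone* if each region of weight $0<w<n$ has neighbors of weights $w-1$ and $w+1$. These are exactly the diagrams that have a drawing with convex curves [BGR99]. See the survey [RW05] for more background.

### 1.1. Counting Venn diagrams

We regard two diagrams as equal if a homeomorphism of the plane maps the curves of one to the curves of the other. Earlier enumeration results concern small $n$. Up to stereographic projection, there are 20 simple diagrams for $n=5$ [HP97, CHP00]. Brenner, Kleist, Mütze, Rieck and Verciani [BKM+26] found that there are 3,430,404 for $n=6$, in the course of disproving Winkler's extension conjecture. They asked how the number of $n$-Venn diagrams grows, and what proportion of diagrams have properties such as being reducible or monotone. We answer both questions for the class of all Venn diagrams. For the subclass of simple diagrams we obtain only the order of the logarithm of their number; see Section 5.

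#### 1.1.1. Translation to the hypercube

It is convenient to count *labeled* diagrams. These are drawn on the sphere, the curves are numbered, and each curve has a designated inside. This changes the count by a factor of at most $2^n n!$, which affects none of our statements.

The hypercube $Q_n$ has vertex set $\{0,1\}^n$, and an edge of *type* $i$ joins two strings that differ only in position $i$. We write $\bar x$ for the complement of $x$. A *geodesic* is a path whose edges have distinct types. Recording which curves contain each region identifies the vertices of the dual graph of a labeled diagram with those of $Q_n$.

We call a 2-connected subgraph of $Q_n$, embedded in the sphere, *admissible* if for every $i$ the duals of its edges of type $i$ form a single cycle. Bit $i$ then tells on which side of this cycle a vertex lies. Hence an admissible graph that contains all $2^n$ vertices is the dual graph of a labeled $n$-Venn diagram, whose curves are these $n$ cycles (cf. [BGMV25]).

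#### 1.1.2. The asymptotic formula

**Theorem 1.** *The number of $n$-Venn diagrams is*
$$\Big((1+o(1))\,\frac{n}{e^2}\Big)^{2^n}.$$
*The same formula holds for the number of $n$-Venn diagrams whose graph has no Hamilton cycle.*

The diagrams in the second statement are the counterexamples to a conjecture of Pruesse and Ruskey [PR15], which was disproved in [BKM+26].

For the lower bound we need many ways to fill the hypercube with long geodesics. A *diagonal* of $Q_d$ is a directed geodesic from some vertex $u$ to $\bar u$. A *packing* is a set of vertex-disjoint diagonals.

**Theorem 2.** *The hypercube $Q_d$ has at least $\big((1-o(1))\,d/e^2\big)^{2^d}$ packings.*

Ramras [Ram92] partitioned $Q_d$ into diagonals when $d+1$ is a power of 2. Brenner, Gregor, Mütze and Verciani [BGMV25] used his partition to build Venn diagrams with few crossings, and this is the construction closest to ours. For counting, however, we have to handle packings that have no algebraic structure and leave vertices uncovered. The plan of counting random partial solutions and then completing them is the one used by Keevash [Kee18] for designs.

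### 1.2. Typical Venn diagrams

Our proof of the upper bound also describes almost all diagrams.

**Theorem 3.** *For every $\varepsilon>0$ there is a $c>0$ such that for large $n$, all but a fraction $e^{-c2^n}$ of the $n$-Venn diagrams have the following properties.*

1. *There are at most $\varepsilon 2^n$ crossings, and at least $(1-\varepsilon)2^n$ regions are digons.*
2. *At least $(1-\varepsilon)2^n/n$ crossings lie on at least $(1-\varepsilon)n$ curves each.*
3. *The diagram is neither reducible nor monotone.*

Throughout, $\log$ is the natural logarithm, and $n$ and $d$ are sufficiently large.

## 2. Proof of Theorem 2

We select diagonals at random, one at a time, in the spirit of Rödl's nibble [Röd85]. After each step we reweight the surviving diagonals so that their expected weights do not change, as in [FGK+18]. The difficulty is that a diagonal has $d+1$ vertices, while two adjacent vertices share about a $2/d$ fraction of their diagonals. Packing theorems for hypergraphs of fixed uniformity therefore do not apply.

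In this section we put
$$N:=2^d,\qquad k:=d+1,\qquad a:=(\log d)^{-2},\qquad j:=\lceil(\log d)^4\rceil .$$

### 2.1. Overlaps between diagonals

Every vertex lies on $k\,d!$ diagonals. Let $\pi(x,y)$ be the probability that a uniformly random diagonal through $x$ contains $y$, and let $\kappa(x,y):=\pi(x,y)^{1/4}$. Then $\pi(x,x)=1$ and $\sum_y\pi(x,y)=k$. If $x$ and $y$ have distance $\rho\ge1$, then
$$\pi(x,y)=\frac{2(k-\rho)}{k\binom d\rho}\le\frac2d .$$
Call $x$ and $y$ *close* if their distance is at most $11$ or at least $d-11$. Otherwise $\kappa(x,y)=O(d^{-3})$. A diagonal contains only $O(1)$ vertices close to a given vertex.

For a diagonal $P$ through $x$ and a vertex set $U$, define
$$I_x(P,U):=\sum_{z\in P\setminus\{x\}}\min\Big\{1,\sum_{z'\in U\setminus\{x\}}\kappa(z,z')\Big\}.$$

**Lemma 4.** *If $U$ is a union of at most $j$ diagonals and $P$ is a uniformly random diagonal through $x$, then $\mathbb E\,a^{-2I_x(P,U)}\le1+1/j$.*

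*Proof.* Let $U^*$ be the set of vertices close to some vertex of $U$, so $|U^*|\le d^{13}$. Put $Z:=|P\cap U^*|$ and $I:=I_x(P,U)$. A vertex $z\notin U^*$ contributes $O(jd^{-2})$ to $I$, and a vertex $z\in U^*\setminus U$ contributes $O(jd^{-1/4})$. Hence
$$I\le Z+1\qquad\text{and}\qquad I\le|(P\cap U)\setminus\{x\}|+O(jd^{-1/4})(Z+1).\tag{1}$$

We bound the tail of $Z$. Condition on the position $i\in\{0,\dots,d\}$ of $x$ on $P$. The order of the types along $P$ is still uniform. If $Z\ge15s+60$ with $s\geq1$, then $P$ visits $U^*$ at $s$ positions that differ by at least 15 from each other and from $0$, $i$ and $d$. There are at most $d^{14s}$ choices for these positions and the vertices visited there.

Together with $i$, these positions delimit $s$ segments of $P$, and the set of types on each segment is prescribed. Each segment has at least 15 edges, and at least 15 edges lie outside all segments. So the probability of one choice is at most the reciprocal of a multinomial coefficient with $s+1$ parts of size at least 15. This coefficient is at least
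$$\frac{d!}{15!^s\,(d-15s)!}\ge\frac{(d/e)^{15s}}{15!^s}.$$
Thus $\Pr[Z\ge15s+60]\le(C/d)^s$ for an absolute constant $C$.

Put $\Lambda:=2\log(1/a)=4\log\log d$. The tail bound gives $\mathbb EZ=O(1)$ and $\mathbb Ee^{(2\Lambda+1)(Z+1)}=d^{o(1)}$. As $\sum_{y\in U\setminus\{x\}}\pi(x,y)=O(j/d)$, we get $\mathbb EI=O(jd^{-1/4})$ from (1). By the Cauchy–Schwarz inequality,
$$\mathbb Ee^{\Lambda I}-1\le\Lambda\,\mathbb E[Ie^{\Lambda I}]\le\Lambda(\mathbb EI)^{1/2}\big(\mathbb Ee^{(2\Lambda+1)I}\big)^{1/2}\le d^{-1/8+o(1)}\le 1/j.\qquad\square$$

### 2.2. The random process

Let $T:=\lfloor(1-a)N\rfloor$. For $0\le t\le T$ let $\lambda_t:=1/(N-t)\le1/(aN)$. At time $t$, each diagonal $P$ has a provisional weight $\tilde w_t(P)$ and a weight $w_t(P)\le\tilde w_t(P)$. Initially both equal $(1-a)/(Nk\,d!)$.

We write $w_t(x,y)$ for the total weight of the diagonals through both $x$ and $y$, where $x=y$ is allowed, and similarly $\tilde w_t(x,y)$. We write $q_t(S)$ for the total weight $w_t$ of the diagonals that meet a set $S$. The process maintains
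$$w_t(x,y)\le\kappa(x,y)\lambda_t\qquad\text{for all }x,y,\tag{2}$$
which holds for $t=0$. Consequently $q_t(P)\le k\lambda_t$ for every diagonal $P$, and the sum of all weights is at most $N\lambda_t/k\le1$. Step $t$, for $0\le t<T$, is as follows.

- Select at most one diagonal, choosing $P$ with probability $w_t(P)$.
- Set $\tilde w_{t+1}(P):=0$ if $P$ meets the selected diagonal. Otherwise set $\tilde w_{t+1}(P):=w_t(P)/(1-q_t(P))$.
- Say that $(x,y)$ *overflows* if $\tilde w_{t+1}(x,y)>\kappa(x,y)\lambda_{t+1}$. Set $w_{t+1}(P):=0$ if $P$ contains an overflowing pair. Otherwise set $w_{t+1}(P):=\tilde w_{t+1}(P)$.

The selected diagonals form a packing. Given the past, $\tilde w_{t+1}(P)$ has expectation $w_t(P)$, so expected weight is lost only through overflows.

**Lemma 5.** *The probability that $(x,y)$ ever overflows is at most $2(1-a)^j\kappa(x,y)^j$.*

*Proof.* Consider diagonals $P_1,\dots,P_j$ through $x$ and $y$, not necessarily distinct. Let $U_i:=P_1\cup\dots\cup P_i$ and $J:=\sum_i I_x(P_i,U_{i-1})$.

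A diagonal that meets both $P_i$ and $U_{i-1}$ either contains $x$, or contains some $z\in P_i\setminus\{x\}$ and some $z'\in U_{i-1}\setminus\{x\}$. By (2), these diagonals have total weight at most $\lambda_t(1+I_x(P_i,U_{i-1}))$. Summing over $i\geq 2$ gives
$$\sum_iq_t(P_i)-q_t(U_j)\le\lambda_t(j-1+J).$$
Since $jk^2\lambda_t\le1$ and $\lambda_{t+1}/\lambda_t\ge e^{\lambda_t}$, it follows that
$$\frac{1-q_t(U_j)}{\prod_i(1-q_t(P_i))}\le\exp\big(\lambda_t(j-1+J)+jk^2\lambda_t^2\big)\le\Big(\frac{\lambda_{t+1}}{\lambda_t}\Big)^{j+J}.$$
The conditional expectation of $\prod_i\tilde w_{t+1}(P_i)$ is $\prod_iw_t(P_i)$ times the left-hand side. Therefore
$$Y_t:=\sum_{P_1,\dots,P_j\ni x,y}(aN\lambda_t)^{-J(P_1,\dots,P_j)}\prod_{i=1}^j\frac{\tilde w_t(P_i)}{\lambda_t}$$
is a nonnegative supermartingale. As $aN\lambda_t\le1$, we have $Y_t\ge(\tilde w_t(x,y)/\lambda_t)^j$. So an overflow forces $Y_t>\kappa(x,y)^j$ for some $t$.

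For independent uniformly random diagonals $P_1,\dots,P_j$ through $x$ we have
$$Y_0=(1-a)^j\,\mathbb E\prod_{i=1}^j\mathbf 1[y\in P_i]\,a^{-I_x(P_i,U_{i-1})}.$$
Given $P_1,\dots,P_{i-1}$, the $i$th factor has expectation at most $\big(\pi(x,y)(1+1/j)\big)^{1/2}$, by Cauchy–Schwarz and Lemma 4. Thus $Y_0\le2(1-a)^j\kappa(x,y)^{2j}$. The maximal inequality $\Pr[\max_tY_t>y_0]\le Y_0/y_0$ completes the proof. $\square$

*Proof of Theorem 2.* A pair overflows at most once, and this removes weight at most $2/(aN)$. We have $\sum_{x,y}\kappa(x,y)^j\le kN$, so by Lemma 5 the expected total loss is at most $(4k/a)e^{-aj}\le a/k$. The initial total weight is $(1-a)/k$. Hence
$$\mathbb E\sum_Pw_t(P)\ge\frac{1-2a}k\qquad\text{for all }t.$$
Step $t$ multiplies a weight by at most $\exp(k\lambda_t+k^2\lambda_t^2)$, and $\sum_tk^2\lambda_t^2=o(1)$. So we always have $w_t(P)\le(N\lambda_t)^k/(N\,d!)<1$.

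Let $H$ be the entropy of the sequence of outcomes of the $T$ steps. By the chain rule,
$$H\ge\sum_{t<T}\mathbb E\sum_Pw_t(P)\log\frac1{w_t(P)}\ge(1-2a)\sum_{t<T}\Big(\frac{\log(N\,d!)}k-\log(N\lambda_t)\Big).$$
Here $\log(N\,d!)/k=\log(2d)-1-o(1)$ and $\sum_t\log(N\lambda_t)\le\log(N^N/N!)\le N$. As $a\log d\to0$, we obtain $H\ge N(\log(2d)-2-o(1))$.

There are at least $e^H$ possible sequences of outcomes. A packing has at most $N/k$ diagonals, so it arises from at most $N^{N/k}\le2^N$ of them. The theorem follows. $\square$

## 3. Proof of the lower bound in Theorem 1

We split $Q_n$ into copies of a slightly smaller cube $Q_d$, and place freely chosen packings in almost all copies. We then join their diagonals and all remaining vertices into one admissible graph.

### 3.1. Sweeps

Our graphs are built by adding one geodesic at a time, similarly to the way chains are added in [GKS04].

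**Lemma 6.** *Let $p\ne q$ be vertices on a face $f$ of an admissible graph $G$. Let $R$ be a geodesic from $p$ to $q$ with no edge or inner vertex in $G$. Then drawing $R$ inside $f$ gives an admissible graph.*

*Proof.* The boundary of $f$ consists of two paths from $p$ to $q$, and it has zero or two edges of each type $i$. If $p_i\ne q_i$, then each of the two paths has one such edge, and so does $R$. The dual cycle of type $i$ now passes through both parts of $f$. If $p_i=q_i$, then $R$ has no such edge, and those of $f$ lie on the same path. In both cases the duals of the edges of type $i$ still form a single cycle. $\square$

A *sweep* from $p$ to $q\neq p$ is a nonempty sequence $M_1,\dots,M_s$ of geodesics from $p$ to $q$, in which the members containing any given vertex are consecutive. The vertices and edges of a sweep are those of its members.

**Lemma 7.** *Let $G$ be admissible, let $f$ be a face of $G$, and let $M_1,\dots,M_s$ be a sweep from $p$ to $q$. In each of the following cases the sweep can be drawn in $f$ so that the resulting graph is admissible.*

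*(a) The face $f$ is bounded by $M_1$ and another path $B$, and the vertices of the sweep in $G$ are those of $M_1$. Afterwards $M_s$ and $B$ bound a face.*

*(b) The vertices $p$ and $q$ lie on $f$, have distance at least 2 in $Q_n$, and are the only vertices of the sweep in $G$.*

*Proof.* (a) Suppose that $M_1,\dots,M_t$ have been drawn and that $M_t\cup B$ bounds a face. The common vertices of $M_t$ and $M_{t+1}$ appear in the same order on both, namely by distance from $p$. All other vertices of $M_{t+1}$ are new. So $M_{t+1}$ arises from $M_t$ by replacing internally disjoint subpaths with new geodesics. We add these by Lemma 6, after which $M_{t+1}\cup B$ bounds a face.

(b) Add $M_1$ by Lemma 6 and apply (a). $\square$

**Lemma 8.** *Let $Z\subseteq Q_m$ be a geodesic with ends $z^-,z^+$, or a subcube with opposite vertices $z^-,z^+$. For each $z\in Z$ let $S_z$ be a sweep from $p$ to $q$ in $Q_b$. Then $Q_b\times Q_m$ contains a sweep from $(p,z^-)$ to $(q,z^+)$ that consists of the graphs $S_z\times\{z\}$ and some edges inside $\{p\}\times Z$ and inside $\{q\}\times Z$. Its first member begins with the first member of $S_{z^-}$, and its last member ends with the last member of $S_{z^+}$.*

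*Proof.* Let $Z=(z_0,\dots,z_\ell)$ be a geodesic. For $t=0,\dots,\ell$, and for the members $M$ of $S_{z_t}$ in their order, take the geodesic
$$(p,z_0),\dots,(p,z_{t-1}),\ M\times\{z_t\},\ (q,z_{t+1}),\dots,(q,z_\ell).$$
The vertex $(p,z_i)$ occurs exactly when $t\ge i$, and $(q,z_i)$ occurs exactly when $t\le i$. So this is a sweep. For a subcube, use induction on the dimension and combine the two halves by the case $\ell=1$. $\square$

For a subcube of positive dimension, the resulting sweep is a concatenation of two sweeps that share only their two end vertices. We call these its *halves*.

### 3.2. The construction

Let $r:=2\lceil2\log_2n\rceil$ and $d:=n-2r-5$. We write the vertices of $Q_n$ as
$$(x,w,c,t,h)\in Q_d\times Q_r\times Q_r\times Q_2\times Q_3 .$$
A *cell* is a copy of $Q_3$ obtained by fixing $x,w,c,t$. Let $A$ be the geodesic in $Q_r$ formed by the strings $0^i1^{r-i}$.

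**Step (i): Fixing the covered vertices.** A packing of $Q_d$ is determined by its set $U$ of starting vertices and the order of the types on each diagonal. So the number of packings that miss more than $3\cdot2^d/\log d$ vertices is at most
$$2^{2^d}d^{(1-3/\log d)2^d}=(2d/e^3)^{2^d}.$$
This is negligible compared with Theorem 2. For the other packings, both $U$ and the complement of the covered set $X$ have size $o(2^d)$. Hence there are only $e^{o(2^d)}$ possible pairs $(U,X)$. We fix a pair that is shared by a family $\mathcal F$ of packings with
$$\log|\mathcal F|\ge2^d(\log d-2-o(1)).\tag{3}$$

Let $Z:=(Q_r\setminus A)\times Q_{r+5}$, and choose an arbitrary packing $\mathcal P_z\in\mathcal F$ for every $z\in Z$. These packings cover $X\times Z$. The next two steps cover all other vertices of $Q_n$.

**Step (ii): The frame.** For $x\in Q_d$ define
$$p_x:=(x,0^r,0^r,00,100),\qquad q_x:=(x,1^r,1^r,11,011).$$
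A *connector* from $p_x$ to $q_y$ has a *track* $\tau\in\{10,01\}$ and a *color* $\gamma\in Q_r$ with exactly $r/2$ ones. It is a geodesic that makes the following changes, in this order:

1. $t$ goes from $00$ to $\tau$;
2. $c$ goes from $0^r$ to $\gamma$;
3. the first component goes from $x$ to $y$, flipping bits from left to right;
4. $c$ goes from $\gamma$ to $1^r$;
5. $w$ goes from $0^r$ to $1^r$ along $A$;
6. $h$ follows the path $100,110,010,011$;
7. $t$ goes from $\tau$ to $11$.

We call the path in $Q_d$ used in the third move its *base path*.

Fix a Hamilton path $x_1=0^d,x_2,\dots,x_{2^d}$ of $Q_d$. For $1\le i<2^d$ take a connector $L_i$ from $p_{x_{i+1}}$ to $q_{\bar x_i}$ on track $10$, and a connector $L_i'$ from $p_{x_i}$ to $q_{\bar x_{i+1}}$ on track $01$.

Each base path omits exactly one type. It is determined by this type, one of its vertices, and the position of that vertex on the path. So on each track, a vertex lies on at most $d^2$ base paths, and a base path meets fewer than $d^3$ others. There are $\binom r{r/2}>d^3$ colors. We choose them greedily so that connectors on the same track with intersecting base paths have different colors, and so that $L_1$ has a color of its own.

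The *frame* consists of these connectors and all vertices $p_x$ and $q_x$. We claim that inner vertices of different connectors lie in different cells. The component $t$ of an inner vertex identifies the track. If $c$ has fewer than $r/2$ ones, then the first component identifies the start of the connector. If $c$ has more than $r/2$ ones, it identifies the end. On a given track, either of these determines the connector. If $c$ has exactly $r/2$ ones, then $c$ is the color and the first component lies on the base path, which again determines the connector.

The vertices $p_x,q_x$ have $t\in\{00,11\}$, so each is the only frame vertex in its cell. Thus the frame meets every cell in one of the sets
$$\emptyset,\qquad\{100\},\qquad\{011\},\qquad\{100,110,010,011\}.\tag{4}$$

**Step (iii): A sweep through the remaining vertices.** Consider the hexagon $100,110,010,011,001,101$ in $Q_3$. Each of its edges lies on a unique geodesic from $000$ to $111$. So every path on the hexagon with at least one edge gives a sweep from $000$ to $111$. By (4), every cell has such a sweep whose vertices are precisely those outside the frame.

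We make two exceptions. In the cell of $p_{0^d}$ we use a path through the whole hexagon that starts at $100$. In the cell of $q_{1^d}$ we use one that ends at $011$.

We now apply Lemma 8 three times, always from the all-0 string to the all-1 string. First we combine the cell sweeps over $(c,t)\in Q_{r+2}$. Then we combine over $w\in A$ if $x\in X$, and over $w\in Q_r$ if $x\notin X$. Finally we combine over $x\in Q_d$.

The result is a sweep $S=(M_1,\dots,M_s)$ from $0^n$ to $1^n$. Its vertices are those outside the frame and outside $X\times Z$, together with $p_{0^d}\in M_1$ and $q_{1^d}\in M_s$.

**Step (iv): Sweeps through the packings.** For $u\in U$ let $P_{u,z}$ be the diagonal of $\mathcal P_z$ that starts at $u$. We partition $Q_r\setminus A$ according to the first occurrence of $10$, as in the bracketing of Greene and Kleitman [GK76]. The parts are
$$B_i:=\{0^b1^{i-1-b}10: 0\le b<i\}\times Q_{r-i-1},\qquad 1\le i<r.$$
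Each $B_i$ is the product of a geodesic, possibly of length 0, and a cube. Two applications of Lemma 8 combine the diagonals $P_{u,z}$ with $z\in B_i\times Q_{r+5}$ into a sweep from
$$(u,\,0^{i-1}10^{r-i},\,0^r,\,00,\,100)\qquad\text{to}\qquad(\bar u,\,1^i01^{r-i-1},\,1^r,\,11,\,011).$$

Prepend $p_u$ and append $q_{\bar u}$ to each member. This flips bits $i$ and $i+1$ of $w$, which are constant on $B_i$, so the members remain geodesics. The sweeps for different $i$ share only $p_u$ and $q_{\bar u}$. Their concatenation is therefore a sweep $S_u$ from $p_u$ to $q_{\bar u}$. The inner vertices of the sweeps $S_u$, $u\in U$, partition $X\times Z$.

**Step (v): Assembling the graph.** We start with the cycle $M_1\cup M_s$, which has two edges of each type and is therefore admissible. By Lemma 7(a) we draw the first half of $S$ in one of its faces, and then the second half in reverse order. The other face $f_1$ of the cycle contains $p_{x_1}$ and $q_{\bar x_1}$.

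Suppose that a face $f_i$ contains $p_{x_i}$ and $q_{\bar x_i}$, where $i<2^d$. The paths $(p_{x_i},L_i)$ and $(L_i',q_{\bar x_i})$ are geodesics between these two vertices, and their inner vertices are new. We draw them in $f_i$ by Lemma 6. This splits $f_i$ into three faces, all containing $p_{x_i}$ and $q_{\bar x_i}$. The face between the two new paths also contains $p_{x_{i+1}}$ and $q_{\bar x_{i+1}}$, and we call it $f_{i+1}$. We reserve one of the other two faces for $x_i$. At the end we reserve $f_{2^d}$ for $x_{2^d}$.

Finally, for each $u\in U$ we draw $S_u$ in the face reserved for $u$, using Lemma 7(b).

*Proof of the lower bound in Theorem 1.* The resulting graph is admissible and contains every vertex of $Q_n$, so it is the dual of a labeled $n$-Venn diagram. Its subgraph induced by $X\times\{z\}$ is the packing $\mathcal P_z$. Different choices of the packings therefore give different labeled diagrams. We have $|Z|=(1-O(n^{-3}))2^{n-d}$ and $d=n-O(\log n)$, so (3) yields
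$$|\mathcal F|^{|Z|}\ge\exp\big(2^n(\log n-2-o(1))\big).$$

For the second statement we modify the construction slightly. Let $v_0,\dots,v_7$ be consecutive vertices in the third move of $L_1$. Let $v_2'$ and $v_5'$ complete the paths $v_1v_2v_3$ and $v_4v_5v_6$ to 4-cycles. We add these two vertices to the frame. This preserves (4), because $L_1$ has its own color. At the end we draw $v_1v_2'v_3$ and $v_4v_5'v_6$ by Lemma 6.

The two new 4-faces are adjacent only to the two faces on either side of $L_1$. So the graph of the diagram has two vertices with the same two neighbors and no others. As it has more than four vertices, it has no Hamilton cycle. $\square$

## 4. Proof of the upper bound in Theorem 1 and of Theorem 3

In this section $N:=2^n$. Consider a labeled $n$-Venn diagram. Any two curves share at least two points, since otherwise one of the four combinations of their sides would be empty. So the graph of the diagram is connected and has no loops.

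Let $F$ and $E$ be its numbers of crossings and edges, and let $s_v\geq2$ be the number of curves through the crossing $v$. Euler's formula gives $E=\sum_vs_v=N+F-2$. Hence $F\le N\le E\le2N$. We define
$$\Delta:=\sum_vs_v\Big(1-\frac{s_v}n\Big).$$

### 4.1. Skeletons

A *bundle* is a maximal sequence of edges in which consecutive edges bound a digon. The edges of a bundle have the same two ends, so there are at most $2n$ of them. A bundle cannot close up cyclically, as there are more than $2n$ regions. Moreover, its edges belong to distinct curves. Indeed, two edges of one curve would form that entire curve, and one of its sides would contain fewer than $2n\le2^{n-1}$ regions.

The *skeleton* $K$ is obtained by replacing each bundle with a single edge $b$, marked with the size $k_b$ of the bundle. It determines $F$, $E$, $\Delta$ and all $s_v$. The faces of $K$ correspond to the regions that are not digons, so $K$ has at most $3F$ edges and at most $2F$ faces.

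There are $e^{O(m)}$ connected plane multigraphs with at most $m$ edges [Tut63], and the marks sum to $E\le2N$. So the number of skeletons with $F$ vertices is at most
$$\exp\big(O(F\log(eN/F))\big)\le\exp\big(O(F^{0.1}N^{0.9})\big).\tag{5}$$

Each curve follows a cycle in $K$, possibly of length 2, which we call its *route*. A labeled diagram is determined by its skeleton, the routes, the inside of each curve, and the order of the curves in each bundle.

### 4.2. Counting routes

When a path is grown one edge at a time, each edge of the graph is a possible continuation at most once. This observation underlies known bounds on the number of cycles in a graph [DGLS13, AT17]. We need a weighted version that also detects when the bound is far from tight.

**Lemma 9.** *Fix a skeleton $K$, and put $\theta_v:=\min\{1,6s_v/n\}$. Let $0\le\varepsilon\le1/2$ and $c:=\varepsilon^2/20$. The number of $n$-tuples of cycles in $K$ that use each edge $b$ exactly $k_b$ times is at most*
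$$(3F^2E)^n\,e^{-c(\Delta-4\varepsilon E)}\prod_v\theta_v^{s_v}\prod_b\Big(\frac n{k_b}\Big)^{k_b}.$$

*Proof.* Give the edge $b$ the weight $x_b:=k_b/n$, and put $\alpha_v:=s_v/n$. The edges at $v$ have total weight $2\alpha_v\le2$, and $\sum_bx_b=\sum_v\alpha_v=E/n$.

We grow a random path from a given vertex $v_1$. Suppose it has visited $v_1,\dots,v_i$. For an unvisited vertex $u$, let $R_i(u)$ be the total weight of the edges from $u$ to other unvisited vertices. The edges from $v_i$ to unvisited vertices are *offered* in step $i$. An offered edge $b=v_iu$ is *good* if $|R_i(u)-1|\le\varepsilon$. Put $g_b:=1$ if $b$ is good and $g_b:=1-c$ otherwise. Let $W_i$ be the sum of $x_bg_b$ over the offered edges. The path continues along $b$ with probability $x_bg_b/W_i$, and it stops if no edge is offered.

Fix a starting point and a direction on every cycle $C=(v_1,b_1,\dots,v_\ell,b_\ell)$. The random path from $v_1$ begins with $b_1,\dots,b_{\ell-1}$ with probability
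$$p(C):=\prod_{i<\ell}\frac{x_{b_i}g_{b_i}}{W_i}.$$
For fixed $v_1$, $\ell$ and $b_\ell$ these events are disjoint, so $\sum_Cp(C)\le F^2E$.

With $g_{b_0}:=1$, we claim that along $C$ we have
$$W_i\le g_{b_{i-1}}\theta_{v_i}e^{W_i-1}\qquad\text{for }1\le i<\ell.\tag{6}$$
If $\theta_{v_i}<1$, this follows from $W_i\le2\alpha_{v_i}\le6(1-c)\alpha_{v_i}/e$. If $\theta_{v_i}=g_{b_{i-1}}=1$, it is the inequality $W\le e^{W-1}$. In the remaining case $b_{i-1}$ is not good. As $W_i$ lies between $(1-c)R_{i-1}(v_i)$ and $R_{i-1}(v_i)\le2$, we get $|W_i-1|\ge\varepsilon-2c\ge\varepsilon/2$. For $0\le W\le2$ we have $We^{1-W}\le e^{-(W-1)^2/4}$. Hence $W_ie^{1-W_i}\le e^{-\varepsilon^2/16}\le1-c$, which proves (6).

Next we bound $\sum_iW_i$. Suppose that a good edge leading to $u$ is offered, for the last time in step $i$. Then $2\alpha_u\ge R_i(u)\ge1/2$. The good edges leading to $u$ have total weight at most
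$$2\alpha_u-R_i(u)\le2\alpha_u-1+\varepsilon\le\alpha_u^2+4\varepsilon\alpha_u.$$
As no edge is offered twice, it follows that
$$\sum_{i<\ell}W_i\le(1-c)\sum_bx_b+c\sum_u(\alpha_u^2+4\varepsilon\alpha_u)=\frac{E-c(\Delta-4\varepsilon E)}n .$$

Combining this with (6), $x_{b_\ell}\le\theta_{v_\ell}$ and $e/(1-c)\le3$ gives
$$\prod_{b\in C}x_b\le3\,p(C)\,\exp\Big(\frac{E-c(\Delta-4\varepsilon E)}n-\ell\Big)\prod_{v\in C}\theta_v .$$
We multiply this over the cycles $C_1,\dots,C_n$ of a tuple as in the lemma. Their lengths sum to $E$, so
$$\prod_bx_b^{k_b}\le3^n\,e^{-c(\Delta-4\varepsilon E)}\prod_v\theta_v^{s_v}\prod_{i=1}^np(C_i).$$
Summing over all such tuples proves the lemma. $\square$

### 4.3. Counting orders

The routes and the insides of the curves determine the bitstrings of all faces of $K$. Let $Y$ be the set of the remaining vertices of $Q_n$. An order of the curves in the bundle $b$ corresponds to a geodesic $P_b$ of length $k_b$ between the bitstrings of the two faces next to $b$. In a Venn diagram, the inner vertices of these geodesics partition $Y$.

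**Lemma 10.** *Given their ends, the number of choices of geodesics $P_b$ whose inner vertices partition $Y$ is at most $\prod_bk_b!\,\exp\big(-k_b+O(k_b^{0.9})\big)$.*

*Proof.* We use the entropy method with a random order, as in [Rad97, LL13]. Take a uniformly random valid choice $(P_b)$. Assign independent uniform times $t_b\in[0,1]$, and reveal the paths in order of decreasing time. Let $Z_b$ count the geodesics between the ends of $P_b$ whose inner vertices lie in $Y$ and avoid all paths revealed before $P_b$. By the chain rule, the logarithm of the number of choices is at most $\sum_b\mathbb E\log Z_b$.

Fix $b$, write $k:=k_b$, and condition on all the paths and on $t_b=t$. The *owner* of a vertex of $Y$ is the path that contains it. Let $R=(r_0,\dots,r_k)$ be a geodesic between the ends of $P_b$. Call an inner vertex of $R$ a *repeat* if it has the same owner as an earlier one, and let $\rho(R)$ be the number of repeats. For $R$ to be counted by $Z_b$, at least $k-2-\rho(R)$ specific other paths must have times below $t$. Thus
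$$\mathbb EZ_b\le k!\,t^{k-2}\,\mathbb E_R\,t^{-\rho(R)},$$
where $R$ is uniform among all $k!$ geodesics.

Let $2\le i\le k-k^{3/4}$, and condition on $r_0,\dots,r_{i-2}$. Each of the at most $k$ owners seen so far is a geodesic, so it has at most five vertices at distance 2 from $r_{i-2}$. The owner of $r_{i-1}$ contains at most two neighbors of $r_{i-1}$. So $r_i$ is a repeat with probability at most
$$\frac{5k}{\binom{k-i+2}2}+\frac2{k-i+1}=O(k^{-1/2}).$$
We apply this successively to the even indices, and separately to the odd ones, and combine the two bounds by Cauchy–Schwarz. For $t\ge k^{-1/8}$ this gives
$$\mathbb E_R\,t^{-\rho(R)}\le t^{-k^{3/4}}\big(1+O(k^{-1/2})t^{-2}\big)^k\le\exp\big(O(k^{0.9})\big).$$
For smaller $t$ we use $Z_b\le k!$. By Jensen's inequality and integration over $t$,
$$\mathbb E\log Z_b\le\log k!+k\int_{k^{-1/8}}^1\log t\,dt+O(k^{0.9})=\log k!-k+O(k^{0.9}).\qquad\square$$

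### 4.4. Combining the bounds

*Proof of the upper bound in Theorem 1.* Fix $\delta\in[0,1]$. We count the labeled diagrams with exactly $F=fN$ crossings and $\Delta\ge\delta N$. Apply Lemma 9 with $\varepsilon:=\delta/16$, so that $c(\Delta-4\varepsilon E)\ge10^{-5}\delta^3N$.

At most $2N/\sqrt n$ crossings have $s_v>\sqrt n$. All others satisfy $\theta_v^{s_v}\le(12/n)^2$. Hence $\prod_v\theta_v^{s_v}\le(12/n)^{2F}e^{o(N)}$. By concavity we have $\sum_bk_b^{0.9}\le(3F)^{0.1}E^{0.9}$.

So Lemmas 9 and 10 and Stirling's formula bound the number of these diagrams with a given skeleton by
$$\Big(\frac n{e^2}\Big)^{N+F}\Big(\frac{12}n\Big)^{2F}\exp\big(O(f^{0.1}N)+o(N)\big).$$
By (5), their total number is at most
$$\exp\Big(N\big(\log n-2-f\log n+O(f^{0.1})-10^{-5}\delta^3+o(1)\big)\Big),\tag{7}$$
where the error terms are uniform in $f$. The expression $-f\log n+O(f^{0.1})$ is at most $o(1)$, uniformly for $f\in[0,1]$. Taking $\delta=0$ and summing over the at most $N$ values of $F$ completes the proof. $\square$

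*Proof of Theorem 3.* We may assume $\varepsilon\le1/10$. By (7) and the lower bound in Theorem 1, all but a fraction $e^{-\Omega(N)}$ of the diagrams satisfy $F\le\varepsilon N/2$ and $\Delta\le\varepsilon^2N$. Consider such a diagram.

At most $2F$ regions are not digons, which gives property 1. The crossings with $s_v<(1-\varepsilon)n$ satisfy $\sum s_v\le\Delta/\varepsilon\le\varepsilon N$. So the others satisfy $\sum s_v\ge(1-\varepsilon)N$, which gives property 2.

In a reducible diagram, the removable curve borders every region. But a curve has at most $F$ edges, so it borders at most $2F<N$ regions. Hence the diagram is irreducible.

Suppose that it is monotone. For every $w<n$, the regions of weight at most $w$ then induce a connected subgraph of the dual graph, and so do the regions of larger weight. By planarity, at most two edges at each crossing separate weights $w$ and $w+1$. So every crossing touches only $O(n^{2/3})$ of the $(1-o(1))N$ regions whose weight is within $n^{2/3}$ of $n/2$.

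At most $4N/n$ crossings have $s_v\ge n/2$, and together they touch $o(N)$ of these regions. The other crossings touch at most $\sum2s_v\le4\Delta\le N/25$ regions. This is a contradiction, as every region touches a crossing. $\square$

## 5. Open questions

The number of simple $n$-Venn diagrams is $2^{\Theta(2^n)}$. The upper bound follows from [Tut63], as a simple diagram is determined by its plane graph. For the lower bound, the ladder gluing of [BKM+26] works equally well for two different quadrangulations that contain the same ladder. So the number of labeled diagrams containing a fixed ladder is at least squared when $n$ increases by one. For $n=4$ this number is at least 2: gluing two copies of $Q_3$ gives a ladder with degrees $4,3,4,4$ along its sides, and an automorphism of $Q_4$ reverses this ladder. Does the $2^n$th root of the number of simple diagrams converge? Are almost all simple diagrams counterexamples to Winkler's conjecture?

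Theorem 1 is not precise enough to give the proportion of diagrams whose graph has a Hamilton cycle. Does this proportion tend to zero?

Finally, what is the analogue of Theorem 1 for monotone diagrams?
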